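# The linear Landau equation from Newton's laws, without collision trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catapano derived the linear Landau equation for a tagged particle in a weakly coupled Newtonian gas at equilibrium. We give a short, self-contained proof of this theorem. It uses no series expansion and no collision trees. The comparison with the linear Boltzmann equation is a single induction on the number of particles, and each step involves one collision. The proof also covers a wider range of densities and all $L^2$ data.

## 1. The theorem

Let $\mathbb T=\mathbb R^3/\mathbb Z^3$ and $\Lambda=\mathbb T\times\mathbb R^3$, with points $z=(x,v)$. Fix $\beta>0$ and set
$$M(v)=(\beta/2\pi)^{3/2}e^{-\beta|v|^2/2},\qquad \mu(dz)=M(v)\,dx\,dv,\qquad \mathbf H=L^2(\Lambda,\mu).$$
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $\mathbf H$.

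The potential $\Phi\in C^2(\mathbb R^3)$ is radial, nonnegative and nonincreasing, and vanishes for $|q|\ge1$. We exclude the trivial case $\Phi\equiv0$. For a range $\epsilon\in(0,1/4)$ and a coupling $\kappa>0$, the Hamiltonian on $\Lambda^n$ is
$$H_n=\frac12\sum_i|v_i|^2+\kappa\sum_{i<j}\Phi\Big(\frac{x_i-x_j}{\epsilon}\Big),$$
where $x_i-x_j$ denotes the shortest representative. Its flow $S^n_t$ preserves the Gibbs probability measure $\mu_n\propto e^{-\beta H_n}$. By translation invariance, every one-particle marginal of $\mu_n$ equals $\mu$.

Start $N$ particles from $g_0(z_1)\mu_N$. The density of particle 1 at time $t$ is $f^N(t)=M\,P_tg_0$, where
$$P_tg_0(z)=\mathbb E_{\mu_N}\big[G(t,\cdot)\,\big|\,z_1=z\big],\qquad G(t,Z)=g_0\big((S^N_{-t}Z)_1\big).$$
By Jensen's inequality and the invariance of $\mu_N$, the operator $P_t$ is a contraction of $\mathbf H$.

The linear Landau equation is $\partial_tg+v\cdot\nabla_xg=Lg$, $g(0)=g_0$, where
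$$L\varphi(v)=A\int_{\mathbb R^3}\Big[\frac{P_V^\perp:\nabla^2\varphi(v)}{|V|}+\frac{4V\cdot\nabla\varphi(v)}{|V|^3}\Big]M(v+V)\,dV,\qquad A=\frac1{8\pi}\int_0^\infty r^3\hat\Phi(r)^2\,dr. \tag{1.1}$$
Here $P_V^\perp$ is the orthogonal projection onto $V^\perp$, and $\hat\Phi(|k|)=\int\Phi(q)e^{-ik\cdot q}dq$. This is the operator of [4], where the relative velocity has the opposite sign. As in [4], $g$ is the semigroup solution in $\mathbf H$. We construct it in Lemma 5.

**Theorem 1.** *Let $N\to\infty$, with $\epsilon$ and $\kappa$ chosen so that*
$$\lambda:=N\epsilon^2\to\infty,\qquad \lambda\kappa^2\to1,\qquad \lambda=o(\log\log N).$$
*Then for every $g_0\in\mathbf H$ and every $T>0$,*
$$\sup_{0\le t\le T}\|P_tg_0-g(t)\|\to0,\qquad\text{and hence}\qquad \sup_{0\le t\le T}\|f^N(t)-Mg(t)\|\to0 .$$

### Previous results

Catapano's main theorem [4, Theorem 7.1] states that $\|f^N(t)-Mg(t)\|\to0$ for each $t>0$ and bounded $g_0$, when $\kappa=\alpha^{-1/2}$, $|\lambda-\alpha|\to0$ and $\alpha\asymp(\log\log N)^{1/2}$. Theorem 1 contains this statement, with the same assumptions on $\Phi$. To my knowledge, no other proof of it has appeared.

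The proof in [4] follows Lanford's method [13] and passes through the linear Boltzmann equation. For hard spheres, that equation was derived for all times in [1, 16]. Bodineau, Gallagher and Saint-Raymond [2] made the derivation quantitative by pruning collision trees, reaching $\lambda t\le(\log\log N)^{1-\delta}$ for any $\delta>0$. Fougères [9] improved the rate by refining the pruning.

Several recent works treat neighbouring problems. Le Bihan [14] derives the linearized Landau equation for equilibrium fluctuations. Bodineau and Le Bris [3] derive the linear Landau equation for a particle in mean-field interaction with a free gas, in dimension at least 4. The nonlinear Boltzmann equation is derived for long times in [5, 6, 17], by much more elaborate expansions. We use none of these results.

### What is new

The contribution is the proof. The argument of [4] uses three hierarchies and their iterated Duhamel series, continuity estimates in a scale of norms, the pruning of [2], two families of pseudo-trajectories, five successive error lemmas, and a recollision estimate along whole trees adapted from [18]. We replace all of this by three short steps.

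1. **A smooth truncation of the marginals** (Lemma 2). One differentiation under the integral sign gives an approximate hierarchy, without cluster terms or boundary traces.
2. **A rotation argument** (Lemma 3). To prevent recollisions, it suffices to keep three vectors away from finitely many planes. This requires no information on the cross-section or on the size of the deflection.
3. **An explicit barrier** (Proposition 4). The error in the $k$-th marginal is at most $2e^{W-\ell(t)}$, where $W$ counts particles and energy and $\ell'=-C_0\lambda\ell$. This follows by downward induction on $k$, on the whole time interval at once.

Several ingredients are borrowed. Truncated marginals go back to Grad [11] and King [12], and the use of the equilibrium bound to [1, 16]. Good configurations, and their stability when a particle is added, come from [10, 2]. Avoiding the cross-section, and bounding the collision time through the angular momentum, follow [18]. The barrier is modelled on Osgood's lemma as used by Yudovich [19]. The grazing limit in Section 6 is Landau's classical expansion (see [7, 15]), combined with a semigroup argument as in [4].

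Beyond elementary analysis, we use only Liouville's theorem, interior elliptic regularity and the Lumer–Phillips theorem.

## 2. The linear Boltzmann equation

### Two-body scattering

Consider two isolated particles in $\mathbb R^3$ with states $(x,v)$ and $(x+\epsilon q,v+V)$ at time 0, where $|q|\ge1$ and $J:=|q\times V|>0$. At time $\epsilon\tau$ their relative position is $\epsilon q_\tau$ and their velocities are $v+\frac12(V\mp\dot q_\tau)$, where
$$\ddot q_\tau=-2\kappa\nabla\Phi(q_\tau),\qquad q_0=q,\quad \dot q_0=V.$$
Conservation of energy gives $|\dot q_\tau|\le|V|$, with equality when $|q_\tau|\ge1$. The force is repulsive and angular momentum is conserved, so
$$\frac{d^2}{d\tau^2}|q_\tau|^2\ge2|\dot q_\tau|^2\ge \frac{2J^2}{|q_\tau|^2}.$$
Thus $|q_\tau|^2$ is convex, with second derivative at least $J^2/2$ wherever its value is at most 4. It follows that
$$\{\tau:|q_\tau|\le2\}\ \text{ is an interval of length at most } 8/J. \tag{2.1}$$
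In the remote past the two velocities are therefore constant. They equal $v+\xi$ and $v+V-\xi$, where
$$\xi=\xi(q,V)=-\kappa\int_{-\infty}^0\nabla\Phi(q_\tau)\,d\tau. \tag{2.2}$$
Conservation of energy and radial symmetry give
$$|V-2\xi|=|V|,\qquad V\cdot\xi=|\xi|^2,\qquad \xi(Oq,OV)=O\xi(q,V)\quad\text{for } O\in SO(3). \tag{2.3}$$

### The collision operator

Fix a smooth radial function $\chi:\mathbb R^3\to[0,1]$ with $\chi=0$ for $|q|\le1$ and $\chi=1$ for $|q|\ge2$. Define
$$\nu_v(dq\,dV)=V\cdot\nabla\chi(q)\,M(v+V)\,dq\,dV,\qquad Q\varphi(v)=\lambda\int\varphi(v+\xi)\,d\nu_v. \tag{2.4}$$
The signed measure $\nu_v$ is supported in $\{1\le|q|\le2\}$ and has total mass zero.

The operator $Q$ is the usual linear Boltzmann operator. To see this, write $q=b+r\hat V$ with $\hat V=V/|V|$ and $b\perp V$. For $|q|\ge1$ we have $\xi=0$ unless $|b|<1$ and $r>0$. In that case $\xi$ equals $\xi_b:=\xi(b+\hat V,V)$, whatever the value of $r$. Subtract $\varphi(v)$ from the integrand in (2.4), and use $\int_0^\infty V\cdot\nabla\chi(b+r\hat V)\,dr=|V|$ for $|b|<1$. This gives
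$$Q\varphi(v)=\lambda\int_{\mathbb R^3}\int_{b\perp V,\ |b|<1}\big[\varphi(v+\xi_b)-\varphi(v)\big]\,|V|\,M(v+V)\,db\,dV. \tag{2.5}$$

For bounded $\varphi$ we have $\int Q\varphi\,M\,dv=0$. Indeed, the weight $|V|M(v)M(v+V)$ depends only on $c=v+V/2$ and $|V|$. Fix these two quantities, and take $\hat V$ and $b$ uniformly distributed. By (2.3), $V-2\xi_b$ is then uniform on the same sphere as $V$. So $v+\xi_b=c-\frac12(V-2\xi_b)$ has the same law as $v=c-\frac12V$.

Since $2\psi\,Q\psi\le Q(\psi^2)$ by (2.5), we conclude that
$$\langle\psi,Q\psi\rangle\le0\qquad\text{for all bounded }\psi. \tag{2.6}$$

### The solution

Assume that $\lambda\ge1$ and that
$$g_0\ \text{is Borel},\qquad |g_0|\le1,\qquad g_0\ \text{is 1-Lipschitz in }x. \tag{2.7}$$
Split (2.5) into gain and loss terms, $Q=Q^+-\gamma(v)$, with $\gamma=Q^+1\le C\lambda(1+|v|)$. Starting from $h=0$, iterate the map
$$h\mapsto e^{-\gamma t}g_0(x-tv,v)+\int_0^te^{-\gamma(t-s)}(Q^+h)(s,x-(t-s)v,v)\,ds.$$
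The iterates are bounded by $\sup|g_0|$. They increase if $g_0\ge0$, so by linearity they always converge. The limit $h$ solves
$$\partial_th+v\cdot\nabla_xh=Qh,\qquad h(0)=g_0,$$
in integrated form along every free trajectory. The construction is linear and commutes with translations in $x$, so it preserves the Lipschitz bound. Together with the equation, this gives
$$|h|\le1,\qquad |h(t,x,v)-h(s,x',v)|\le|x-x'|+C\lambda(1+|v|)\,|t-s|. \tag{2.8}$$

## 3. Smoothly truncated marginals

In Sections 3–5 we fix $T>0$, assume (2.7), and allow any $\kappa>0$. Put
$$R=\big(\tfrac12\log\tfrac1\epsilon\big)^{1/2},\qquad \sigma=e^{-R},\qquad\text{so that }\epsilon=\sigma^{2R}.$$
We assume that $1\le\lambda\le R$ and that $\epsilon$ is small. The smallness condition and all constants $C$ depend only on $\beta$ and $T$.

For $Z=(z_1,\dots,z_k)\in\Lambda^k$ define
$$W(Z)=\sum_{i=1}^k\Big(1+\frac\beta4|v_i|^2\Big),\qquad Z^{i,q,V}=\big(Z,(x_i+\epsilon q,\,v_i+V)\big)\in\Lambda^{k+1}.$$
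Since $|V|\le|v_i|+|v_i+V|$, there is a constant $C_0=C_0(\beta)$ such that
$$\sum_{i=1}^k\int e^{1+\beta|v_i+V|^2/4}\,d|\nu_{v_i}|\le C_0W(Z). \tag{3.1}$$

For $Y=((y_j,w_j))_{j\le n}\in\Lambda^n$ let
$$\Theta(Z,Y)=\prod_{i\le k}\prod_{j\le n}\chi\Big(\frac{y_j-x_i}\epsilon\Big).$$
Where $\Theta>0$, the groups $Z$ and $Y$ do not interact. The truncated marginals are
$$u_k(t,Z)=\int G(t,Z,Y)\,\Theta(Z,Y)\,\mu_{N-k}(dY),\qquad 1\le k\le N.$$
Clearly $|u_k|\le1$ at all times.

**Lemma 2.** *We have*
$$|u_k(0,Z)-g_0(z_1)|\le Ck\lambda\epsilon,\qquad |u_1(t,z)-P_tg_0(z)|\le C\lambda\epsilon. \tag{3.2}$$
*Let $k<N$, and let $Z(t)$ be a trajectory of the $k$-particle flow. Then $u_k(t,Z(t))$ is differentiable in $t$, and*
$$\Big|\frac d{dt}u_k(t,Z(t))\Big|\le C_0\lambda W(Z(t)). \tag{3.3}$$
*Whenever the particles of $Z(t)$ are at mutual distances at least $4\epsilon$,*
$$\frac d{dt}u_k(t,Z(t))=\lambda\sum_{i=1}^k\int u_{k+1}\big(t,Z(t)^{i,q,V}\big)\,d\nu_{v_i(t)}+O\big(k\lambda^2\epsilon\,W(Z(t))\big). \tag{3.4}$$

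*Proof.* We begin with two static estimates. Under $\mu_n$ each $y_j$ is uniform on $\mathbb T$. For $n\le N$, a union bound gives
$$\int(1-\Theta(Z,Y))\,\mu_n(dY)\le CkN\epsilon^3=Ck\lambda\epsilon. \tag{3.5}$$
Next, write
$$\mu_{n+1}(dz\,dY)=\rho(z,Y)\,\mu(dz)\,\mu_n(dY),\qquad \rho(z,Y)=c_n^{-1}e^{-\beta\kappa\sum_j\Phi((y_j-x)/\epsilon)}.$$
By translation invariance, $\int\rho(z,Y)\,\mu_n(dY)=1$ for every $z$. Since $\Phi\ge0$ we have $c_n\le1$, and so $\rho(z,Y)\ge\Theta(z,Y)$. Therefore
$$\int|\rho(z,Y)-\Theta(z,Y)|\,\mu_n(dY)=\int(1-\Theta(z,Y))\,\mu_n(dY)\le C\lambda\epsilon. \tag{3.6}$$
As $P_tg_0(z)=\int G(t,z,Y)\rho(z,Y)\,\mu_{N-1}(dY)$, these two estimates prove (3.2).

Now let $n=N-k$, and let $Y(t)=S^n_tY$ evolve on its own, ignoring $Z(t)$. By the invariance of $\mu_n$,
$$u_k(t,Z(t))=\int G_t\,\Theta_t\,\mu_n(dY),\qquad G_t=G(t,Z(t),Y(t)),\quad \Theta_t=\Theta(Z(t),Y(t)).$$
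The product $G_t\Theta_t$ has derivative $G_t\dot\Theta_t$ at every time, as we see by considering two cases.

- Near a time at which $\Theta_t>0$, the pair $(Z(t),Y(t))$ solves the $N$-particle equations, so $G_t$ is constant.
- At a time at which $\Theta_t=0$, the nonnegative $C^1$ function $\Theta_t$ has derivative zero. So does $G_t\Theta_t$, because $|G_t|\le1$.

Moreover $|\dot\Theta_t|\le C(N,\epsilon)(H_k+H_n)^{1/2}$, and this bound is independent of $t$ and $\mu_n$-integrable. We may thus differentiate under the integral sign.

The derivative of the factor $(i,j)$ of $\Theta_t$ is $\epsilon^{-1}(w_j-v_i)\cdot\nabla\chi((y_j-x_i)/\epsilon)$. Use invariance again to replace $Y(t)$ by $Y$. By symmetry, the $n$ values of $j$ contribute equally. Take $j=1$ and substitute $(y_1,w_1)=(x_i+\epsilon q,v_i+V)$. Writing $Z=Z(t)$, we obtain the exact identity
$$\frac d{dt}u_k(t,Z(t))=n\epsilon^2\sum_{i=1}^k\int \tilde u(t,Z^{i,q,V})\prod_{l\le k,\ l\ne i}\chi\Big(\frac{x_i+\epsilon q-x_l}\epsilon\Big)\,d\nu_{v_i},$$
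where
$$\tilde u(t,Z,z)=\int G(t,Z,z,Y')\,\Theta(Z,Y')\,\rho(z,Y')\,\mu_{n-1}(dY').$$

Since $|\tilde u|\le1$, (3.3) follows from (3.1). By (3.6), $|\tilde u-u_{k+1}|\le C\lambda\epsilon$. Finally, $n\epsilon^2=\lambda-k\epsilon^2$, and the product over $l$ equals 1 when the mutual distances are at least $4\epsilon$. This proves (3.4). ∎

## 4. Adding one particle

Let $d_k=\sigma^{k+1}$. For $0\le t\le T$ and $Z\in\Lambda^k$, call $(t,Z)$ **good** if the backward free motion keeps the particles $d_k$ apart:
$$\operatorname{dist}_{\mathbb T}(x_i-rv_i,\ x_j-rv_j)\ge d_k\qquad\text{for all } i\ne j\text{ and } 0\le r\le t.$$
For $k=1$ every pair $(t,Z)$ is good. Since $\epsilon=\sigma^{2R}$ and $R$ is large,
$$d_{k+1}\ge\sigma^{R+2}\ge 20R\epsilon/\sigma\qquad\text{for } k\le R. \tag{4.1}$$

**Lemma 3.** *Let $(s,Z)$ be good, with $Z\in\Lambda^k$, $s\ge\sigma$ and $W(Z)\le R$, and let $i\le k$. Put $Z^*=S^{k+1}_{-\sigma}Z^{i,q,V}$. For all $(q,V)$ outside a set of $|\nu_{v_i}|$-measure at most $CR^8\sigma$, the following hold.*

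1. *$1\le|q|\le2$ and $|V|\le R$.*
2. *In $Z^*$, particles $i$ and $k+1$ have velocities $v_i+\xi$ and $v_i+V-\xi$, and every other particle has the same velocity as in $Z$.*
3. *$(s-\sigma,Z^*)$ is good.*

*Proof.* From $W(Z)\le R$ we get $k\le R$ and $|v_j|\le R/2$ for all $j$.

**The exceptional set.** Let $K=\{1\le|q|\le2,\ |V|\le R\}$. Its complement has $|\nu_{v_i}|$-measure at most $Ce^{-\beta R^2/16}\le\sigma$, and we discard it. On $K$ we have $|\nu_{v_i}|\le CR\,dq\,dV$. We also discard the part of $K$ where $J=|q\times V|<\sigma$, which has volume at most $CR\sigma^2$.

Consider each $j\le k$, including $j=i$, and each representative $a\in\mathbb R^3$ of $x_i-x_j$ with $|a|\le2TR+1$. Choose a plane $\Pi_{j,a}$ through the origin that contains $a$ and $v_i-v_j$. This gives at most $CR^4$ planes. Discard $(q,V)\in K$ if, for one of these planes $\Pi$ and one of the three vectors
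$$U\in\{\xi,\ V-\xi,\ V-2\xi\},$$
we have $U\ne0$ and $\operatorname{dist}(U,\Pi)\le2\sigma|U|$.

Rotating $q$ and $V$ together preserves $K$ and Lebesgue measure, and by (2.3) it rotates $U$. A uniformly distributed unit vector lies within $2\sigma$ of $\Pi$ with probability $2\sigma$. So each choice of $\Pi$ and $U$ removes volume at most $2\sigma|K|\le CR^3\sigma$. In total we have discarded $|\nu_{v_i}|$-measure at most $CR^8\sigma$.

For the remaining $(q,V)$, each of the three vectors $U$ satisfies $|U|\le R$ and
$$|p-rU|\ge2\sigma|p|\ge2d_{k+1}\qquad\text{for all }r\in\mathbb R\text{ and all }p\in\Pi_{j,a}\text{ with }|p|\ge d_k. \tag{4.2}$$
This is trivial if $U=0$. Otherwise it holds because the sine of the angle between $p$ and $U$ exceeds $2\sigma$.

**Straight trajectories.** For backward times $0\le r\le s$, provisionally place particles $i$ and $k+1$ at
$$x_i-r(v_i+\xi)\qquad\text{and}\qquad x_i-r(v_i+V-\xi),$$
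and every other particle $j$ at $x_j-rv_j$. These other particles stay $d_k$ apart from each other, by goodness.

The position of $i$ or $k+1$ relative to another particle $j$ has representatives $p-rU$. Here $p=a-r(v_i-v_j)$, the vector $a$ represents $x_i-x_j$, and $U$ is $\xi$ or $V-\xi$. If $|a|>2TR+1$, then $|p-rU|>1$. Otherwise $p\in\Pi_{j,a}$, and $|p|\ge d_k$ by goodness, so $|p-rU|\ge2d_{k+1}$ by (4.2).

The position of $k+1$ relative to $i$ has representatives $a-r(V-2\xi)$ with $a\in\mathbb Z^3$. For $a\ne0$, the same argument with $p=a$ shows that the length is at least $2d_{k+1}$. For $a=0$ and $r\ge\sigma$, the length is $r|V|\ge\sigma J/2\ge\sigma^2/2\ge2d_{k+1}$.

**True trajectories.** Now replace the lines of $i$ and $k+1$ by the two-body motion of Section 2, projected onto $\mathbb T$. By (2.1), the velocities agree with those of the lines for $r\ge8\epsilon/\sigma$, and in particular for $r\ge\sigma$. For smaller $r$ they differ from them by at most $R$. By (4.1), each of the two positions therefore changes by at most
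$$2\epsilon+8R\epsilon/\sigma\le d_{k+1}/2.$$
All the separations found above thus remain at least $d_{k+1}>\epsilon$. Hence no force acts except the one already included, and this motion is the true backward trajectory of $Z^{i,q,V}$. Statements 2 and 3 follow. ∎

## 5. The induction

Define
$$e_k(t,Z)=|u_k(t,Z)-h(t,z_1)|,\qquad \ell(t)=\frac R2\,e^{-C_0\lambda t}.$$

**Proposition 4.** *For every $1\le k\le N$ and every good $(t,Z)$ with $Z\in\Lambda^k$,*
$$e_k(t,Z)\le2e^{W(Z)-\ell(t)}.$$

*Proof.* Since $e_k\le2$, there is nothing to prove when $W(Z)\ge\ell(t)$. This covers all $k\ge R/2$, and so starts a downward induction on $k$. Let $k<R/2$, assume the claim for $k+1$, and let $(t,Z)$ be good with
$$W(Z)<\ell(t). \tag{5.1}$$

Let $Z(s)$, $0\le s\le t$, be the free trajectory with $Z(t)=Z$. Every $(s,Z(s))$ is good. Since $d_k\ge4\epsilon$, this is a true $k$-particle trajectory, and (3.4) applies along it. Integrate (3.4), subtract the equation for $h$ along $z_1(s)$, and use (3.2) at time 0. We get
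$$e_k(t,Z)\le CR^4\epsilon+\lambda\int_0^t\sum_{i=1}^k\int|I_i|\,d|\nu_{v_i}|\,ds, \tag{5.2}$$
where
$$I_i=u_{k+1}\big(s,Z(s)^{i,q,V}\big)-h\big(s,x_1(s),v_1+\mathbf 1_{\{i=1\}}\xi\big).$$
The $h$ term with $i=1$ produces $Qh$, by (2.4). The $h$ terms with $i\ge2$ can be inserted freely, because $\nu_{v_i}$ has mass zero.

We always have $|I_i|\le2$. So the times $s<\sigma$ and the exceptional sets of Lemma 3 contribute at most $CR^{10}\sigma$ to (5.2).

For any other $(s,q,V)$, let $Z^*$ be given by Lemma 3 applied to $(s,Z(s))$. The configuration $Z(s)^{i,q,V}$ has no potential energy, and its kinetic energy is $O(R^2)$. Along its trajectory we therefore have $W\le CR^2$, and all speeds are at most $CR$. In $Z^*$, particle 1 has velocity $v_1+\mathbf 1_{\{i=1\}}\xi$. By (3.3) and (2.8),
$$|I_i|\le e_{k+1}(s-\sigma,Z^*)+CR^3\sigma .$$
Conservation of kinetic energy gives $W(Z^*)=W(Z)+1+\frac\beta4|v_i+V|^2$. The pair $(s-\sigma,Z^*)$ is good and $\ell$ is decreasing, so the induction hypothesis yields
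$$e_{k+1}(s-\sigma,Z^*)\le2e^{W(Z)-\ell(s)}\,e^{1+\beta|v_i+V|^2/4}.$$
Insert these bounds in (5.2) and use (3.1):
$$e_k(t,Z)\le CR^{10}\sigma+2e^{W(Z)}\int_0^tC_0\lambda\,W(Z)\,e^{-\ell(s)}\,ds.$$

By (5.1), $W(Z)\le\ell(s)$ for all $s\le t$. Also $C_0\lambda\,\ell\,e^{-\ell}$ is the derivative of $e^{-\ell}$. Hence
$$e_k(t,Z)\le CR^{10}e^{-R}+2e^{W(Z)}\big(e^{-\ell(t)}-e^{-R/2}\big).$$
For large $R$ we have $CR^{10}e^{-R}\le2e^{-R/2}$, which completes the induction. ∎

Taking $k=1$ and using (3.2), we obtain for all $z\in\Lambda$ and $t\le T$
$$|P_tg_0(z)-h(t,z)|\le6\,e^{\beta|v|^2/4-\ell(t)}.$$
The left side is also at most 2. Therefore, for data satisfying (2.7),
$$\|f^N(t)-Mh(t)\|_{L^\infty}+\|P_tg_0-h(t)\|^2\le Ce^{-\ell(T)}\qquad(0\le t\le T). \tag{5.3}$$

## 6. From Boltzmann to Landau

Let $\mathcal D=C_c^\infty(\Lambda)$, and let $\mathcal G=L-v\cdot\nabla_x$ with domain $\mathcal D$.

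**Lemma 5.** *The closure $\overline{\mathcal G}$ generates a strongly continuous contraction semigroup on $\mathbf H$.*

Any strongly continuous semigroup whose generator extends $\mathcal G$ must coincide with this one. So the Landau solution is unambiguously $g(t)=e^{t\overline{\mathcal G}}g_0$.

*Proof.* Let $B_0(V)=AP_V^\perp/|V|$ and $B=B_0*M$. The matrix $B(v)$ is smooth, bounded, and positive definite at each $v$. We have $\nabla\cdot B_0=-2AV/|V|^3$. Also $B_0(V)V=0$, which gives $-\beta B(v)v=B_0*\nabla M=\nabla\cdot B$. Hence (1.1) can be written
$$L\varphi=B:\nabla^2\varphi+2(\nabla\cdot B)\cdot\nabla\varphi=M^{-1}\nabla_v\cdot(MB\nabla_v\varphi).$$
In particular $\langle\varphi,\mathcal G\varphi\rangle\le0$ on $\mathcal D$, that is, $\mathcal G$ is dissipative.

The Lumer–Phillips theorem [8, Theorem II.3.15] says that the closure of a densely defined dissipative operator $\mathcal G$ generates a contraction semigroup if $1-\mathcal G$ has dense range. So let $f\in\mathbf H$ be orthogonal to $(1-\mathcal G)\mathcal D$. Its Fourier coefficients in $x$ satisfy
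$$(1-L-2\pi i\,m\cdot v)f_m=0,\qquad m\in\mathbb Z^3,$$
in distributions, and are smooth by elliptic regularity.

Multiply by $\zeta^2\bar f_mM$, with $\zeta\in C_c^\infty(\mathbb R^3)$ real. Integrate by parts, take real parts, and apply the Cauchy–Schwarz inequality:
$$\begin{aligned}\int\zeta^2|f_m|^2M&=-\int\zeta^2\,\nabla\bar f_m\cdot B\nabla f_m\,M-2\operatorname{Re}\int\zeta\bar f_m\,\nabla\zeta\cdot B\nabla f_m\,M\\&\le\int|f_m|^2\,\nabla\zeta\cdot B\nabla\zeta\,M.\end{aligned}$$
Take $\zeta(v)=\zeta_0(v/n)$ with $\zeta_0(0)=1$, and let $n\to\infty$. The right side tends to zero, so $f_m=0$ for every $m$. ∎

**Lemma 6.** *If $\kappa\to0$ and $\lambda\kappa^2\to1$, then $\|Q\varphi-L\varphi\|\to0$ for every $\varphi\in\mathcal D$.*

*Proof.* Let $F=\sup|\nabla\Phi|$, and put $\Psi(b)=\int_{\mathbb R}\Phi(b+r\hat V)\,dr$ for $b\in V^\perp$. We first show that
$$|\xi_b|\le\frac{16F\kappa}{|V|},\qquad\text{and}\qquad \frac{\xi_b}\kappa\to-\frac{\nabla\Psi(b)}{|V|}\quad\text{for fixed }b,V. \tag{6.1}$$
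If $|V|^2\le16F\kappa$, the bound follows from $|\xi_b|\le|V|$. Otherwise, consider the trajectory with $q_0=b+\hat V$. For $-4/|V|\le\tau\le0$ it satisfies
$$|\dot q_\tau-V|\le8F\kappa/|V|\le|V|/2.$$
Thus $q_\tau\cdot\hat V\le-1$ at $\tau=-4/|V|$, and no force acts at earlier times. The integral (2.2) may therefore be restricted to $[-4/|V|,0]$, which gives the bound. On this interval $q_\tau\to b+\hat V+\tau V$ uniformly as $\kappa\to0$, which gives the limit.

The function $\Psi$ is radial, and its two-dimensional Fourier transform is $\hat\Phi(|k|)$. By Plancherel's theorem,
$$\int|\nabla\Psi|^2\,db=\frac1{2\pi}\int_0^\infty r^3\hat\Phi(r)^2\,dr=4A,\qquad \int\nabla\Psi\otimes\nabla\Psi\,db=2AP_V^\perp. \tag{6.2}$$

By (2.3), the vector $\int\xi_b\,db$ is parallel to $V$ and equals $V|V|^{-2}\int|\xi_b|^2db$. Taylor's formula then gives
$$\begin{aligned}&\lambda|V|\int\big[\varphi(v+\xi_b)-\varphi(v)\big]\,db\\&\qquad=\lambda|V|\int\Big[|\xi_b|^2\,\frac{V\cdot\nabla\varphi(v)}{|V|^2}+\int_0^1(1-\theta)\,\xi_b\cdot\nabla^2\varphi(v+\theta\xi_b)\,\xi_b\,d\theta\Big]db.\end{aligned}$$
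By (6.1) and (6.2), this expression is bounded by a constant times $|V|^{-2}+|V|^{-1}$, and it converges to
$$A\Big[\frac{4V\cdot\nabla\varphi(v)}{|V|^3}+\frac{P_V^\perp:\nabla^2\varphi(v)}{|V|}\Big].$$
The integral $\int(|V|^{-2}+|V|^{-1})M(v+V)\,dV$ is bounded uniformly in $v$. By dominated convergence in (2.5), $Q\varphi\to L\varphi$ pointwise and boundedly, and hence in $\mathbf H$. ∎

### Proof of Theorem 1

Both $P_t$ and $e^{t\overline{\mathcal G}}$ are contractions of $\mathbf H$. By density and linearity, we may assume that $g_0$ belongs to $\mathcal D$ and satisfies (2.7).

We have $R^2=\frac14\log(N/\lambda)$ and $\lambda=o(\log\log N)$. So $1\le\lambda\le R$ for large $N$, and
$$\ell(T)=(\log N)^{1/2-o(1)}\to\infty.$$
By (5.3), $\sup_{t\le T}\|P_tg_0-h(t)\|\to0$. It remains to show that $\sup_{t\le T}\|h(t)-g(t)\|\to0$.

Fix $\eta>0$. Since $g_0\in\mathcal D$, we have $g\in C^1([0,T];\mathbf H)$ and $\partial_tg=\overline{\mathcal G}g$. Interpolate $g$ linearly on a fine time grid. Then replace its finitely many nodal values by elements of $\mathcal D$ that are close in the graph norm of $\overline{\mathcal G}$. This yields a continuous, piecewise affine map $\varphi:[0,T]\to\mathcal D$, independent of $N$, such that
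$$\|\varphi(t)-g(t)\|\le\eta\ \text{ for all }t,\qquad \|(\partial_t-\mathcal G)\varphi(t)\|\le\eta\ \text{ off the grid}.$$

The difference $\psi=h-\varphi$ is bounded. By (2.8) it is Lipschitz in $(t,x)$, with constant $O(1+|v|)$ for fixed $N$. Almost everywhere it satisfies
$$\partial_t\psi+v\cdot\nabla_x\psi=Q\psi+(Q-L)\varphi-(\partial_t-\mathcal G)\varphi.$$
Take the scalar product with $\psi$. The transport term vanishes, and $\langle\psi,Q\psi\rangle\le0$ by (2.6). Hence
$$\sup_{t\le T}\|\psi(t)\|\le(1+T)\eta+\int_0^T\|(Q-L)\varphi(t)\|\,dt.$$
The integral tends to zero, by Lemma 6 applied to the nodal values of $\varphi$. Thus
$$\limsup_{N\to\infty}\ \sup_{t\le T}\|h(t)-g(t)\|\le(2+T)\eta.$$
Since $\eta$ is arbitrary, the first assertion of the theorem follows. The second follows because $M$ is bounded. ∎
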